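\documentclass[oneside,12pt]{amsart}

\usepackage{amscd,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Families of flat bundles]{Families of flat bundles and spaces of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves a converse to Chern--Weil theory for the spaces
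$\Hom(\pi,G)$, where $G$ is a compact connected Lie group. If a family of
$G$--bundles over a finite complex $X$ is a family of flat bundles, then each
rational characteristic class of degree $2d$ has no K\"unneth components of
degree $>d$ along $X$. It is shown that every family with no components of
degree $\ge d$ comes from a family in $\Hom(\pi,G)$, for some finite complex
$B\pi$ with an acyclic map to $X$. In particular there are no torsion
obstructions. The necessary condition is itself sufficient if $X$ is a
suspension, if $\dim X\le 3$, or if $G=U(n)$ with $n\ge\dim X$. It is not
sufficient for $G=SU(2)$ and $X=\mathbb{CP}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a finitely generated discrete group and let $G$ be a compact
connected Lie group. Passage to classifying spaces defines a map
$$B:\Hom(\pi,G)\to \Map_*(B\pi,BG)$$
which compares flat $G$--bundles with all $G$--bundles. Adem and Cohen
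\cite{AC} used this map to separate path--components of spaces of
homomorphisms. They asked when it is a bijection on path--components, with the
aim of learning how much of bundle theory is accounted for by representations.
The subject of this paper is the image of $B$, on path--components and on
families of every dimension, to the extent that it is governed by the homology
of $\pi$.

For surface groups the map $B$ can be analyzed by the Yang--Mills theory of
Atiyah and Bott \cite{AB}. In higher dimensions Baird and Ramras \cite{BR}
found Chern--Weil obstructions to its surjectivity on rational homotopy groups;
see also Davis \cite{Davis}. Kishimoto, Takeda and Tsutaya \cite{KTT} showed
that the resulting bound is attained for $\pi=\Z^m$ and $G=U(n)$. This leaves
the question whether other obstructions exist in general, for instance from the
torsion in the homotopy groups of $G$.

To make the question precise, fix a connected finite pointed complex $X$. An
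\textsl{aspherical model} of $X$ is a group $\pi$ with finite classifying
space, together with a pointed acyclic\footnote{A map is acyclic if its
homotopy fibres have the homology of a point, or equivalently if it induces
isomorphisms in homology for all local coefficients on the target.} map
$B\pi\to X$. Models exist by the finite form of the Kan--Thurston theorem
\cite{KT,Maunder}. As $BG$ is simply connected, every model has
$\Map_*(B\pi,BG)\simeq\Map_*(X,BG)$. Thus the target of $B$ is the same for all
models, while the source varies.

A \textsl{family} is a map $\varphi:S\to\Map_*(X,BG)$, where $S$ is a finite
complex, not necessarily connected. It amounts to a principal $G$--bundle over
$S\times X$ which is trivialized over $S\times *$. The family is
\textsl{realizable} if, for some aspherical model $\pi$, it lifts up to
homotopy to a map $S\to\Hom(\pi,G)$. For $c\in H^{2d}(BG,\Q)$ with $d>0$, write
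$$c(\varphi)_b\in H^{2d-b}(S,\Q)\otimes H^b(X,\Q)$$
for the K\"unneth components of the corresponding characteristic class. The
family is \textsl{admissible} if $c(\varphi)_b=0$ for all such $c$ and all
$b>d$. By the argument of Baird and Ramras, realizable families are admissible.
The main result is the following converse, in which $G_{ad}$ is the quotient of
$G$ by its center.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group. An admissible family
$\varphi:S\to\Map_*(X,BG)$ is realizable in each of the following cases:
\begin{itemize}
\item[(a)] the middle component $c(\varphi)_d$ vanishes for all $d>0$ and all
$c\in H^{2d}(BG,\Q)$ which come from $BG_{ad}$;
\item[(b)] $X$ is a suspension;
\item[(c)] $H^b(X,\Q)=0$ for $b>3$;
\item[(d)] $G_{ad}=PU(n)$, and $H^b(X,\Q)=0$ for $b>n$.
\end{itemize}
Hence in cases {\rm (b)}, {\rm (c)} and {\rm (d)}, a family is realizable if and
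only if it is admissible.
\end{thm}

There is no bound on the dimension of $S$, and in case (a) there is no
condition on $X$ or $G$. For example, every family with zero rational
characteristic classes is realizable. Some hypothesis on the middle components
is needed, because they are subject to a further obstruction in dimension four.

\begin{thm}\label{thm:cp2}
There is an admissible family
$\mathbb S^2\to\Map_*(\mathbb{CP}^2,BSU(2))$ which is not realizable.
\end{thm}

Theorem \ref{thm:main} has the following consequences for the topology of a
single space $\Hom(\pi,G)$. Let $2d_1,\dots,2d_r$ be the degrees of polynomial
generators for $H^*(BG,\Q)$. Let $\cM\subset\Map_*(X,BG)$ be the union of the
path--components of those bundles over $X$ whose rational characteristic
classes vanish. The image of $B$ always lies in $\cM$.

\begin{cor}\label{cor:homotopy}
Given $X$, $G$ and an integer $\ell$, there is an aspherical model $\pi$ with
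the following properties.
\begin{enumerate}
\item The map $\pi_0\Hom(\pi,G)\to\pi_0\cM$ is onto.
\item Each path--component of $\cM$ contains a point $B\rho$ such that the
cokernel of
$$B_*:\pi_k(\Hom(\pi,G),\rho)\to\pi_k(\cM,B\rho)$$
is free abelian of rank $\sum_{d_i>k}\dim H^{2d_i-k}(X,\Q)$, for all
$1\le k\le\ell$ other than the $d_i\ge 2$. In cases {\rm (b)}, {\rm (c)} and
{\rm (d)} no values of $k$ need be excluded.
\end{enumerate}
No model gives a larger image in these degrees. In particular, $B_*$ is onto
for $\max d_i<k\le\ell$.
\end{cor}

Thus in these degrees the bound of Baird and Ramras is attained integrally, in
every homology type.

\begin{cor}\label{cor:homology}
Let $\ell$ and $m$ be positive integers.
\begin{enumerate}
\item If $G$ is semisimple and $H^b(X,\Q)=0$ for $b>2$, then there is a model
for which $H_k(\Hom(\pi,G),\Z)\to H_k(\Map_*(X,BG),\Z)$ is a split epimorphism
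for $k\le\ell$.
\item If $H^{2d_i-1}(X,\Q)=0$ for all $i$, then there is a model for which
$H_k(\Hom(\pi,G),\Z/m)\to H_k(\cM,\Z/m)$ is onto for $k\le \ell$.
\end{enumerate}
\end{cor}

The group $\pi$ in these statements depends on the data, and it cannot be
prescribed in advance (Example \ref{exm:torus}). Nothing is claimed about the
injectivity of $B$. The exact condition on the middle components, outside of
cases (b), (c) and (d), is left open.

The proof starts from the observation that a map $S\to\Hom(\pi,G)$ is a
homomorphism from $\pi$ to the discrete group of maps $S\to G$. It is shown in
\S\ref{sec:plus} that the plus construction of this group can be assembled from
the simplices of $S$. This is an analogue for groups of maps of the
Mather--Thurston theorem \cite{Thurston}, and the use of commuting subgroups in
its proof follows ideas of Mather, Segal and Wagoner
\cite{Mather,Segal,Wagoner}. The local pieces are not understood: already over
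a point, their mod $p$ homology is the subject of the Friedlander--Milnor
conjecture \cite{Milnor,FM}. In \S\ref{sec:normalizer} this difficulty is
avoided by mapping in a smaller object, built rationally from the normalizer of
a maximal torus and at each prime from the decomposition of $BG$ due to
Jackowski, McClure and Oliver \cite{JMO}. What remains is a rational lifting
problem, which is solved in \S\ref{sec:rational}.

The idea of producing flat bundles by altering the base along an acyclic map is
an old one. It occurs in the work of Hausmann and Vogel \cite{HV}, of Jones and
Westbury \cite{JW}, and, for groups of homeomorphisms and diffeomorphisms, of
Freedman \cite{Freedman}. The finiteness argument in \S\ref{sec:finite} is
based on \cite{Vogel,HV}.

\section{General Properties of Families in $\Hom(\pi,G)$}
\label{sec:general}

This section contains the necessary condition, a reduction to semisimple
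groups, and the deduction of the corollaries from Theorem \ref{thm:main}.

Fix polynomial generators $c_i\in H^{2d_i}(BG,\Q)$, where those with $d_i=1$
come from the torus $G/[G,G]$ and the others come from $G_{ad}$. Degrees along
$X$ add under cup products. Hence admissibility can be checked on the $c_i$, as
can condition (a) for an admissible family.

The next result is \cite[Theorem 3.5]{BR} in the case of vector bundles. The
proof is recalled because it is used again in \S\ref{sec:examples}.

\begin{prop}\label{prop:necessary}
Every realizable family is admissible.
\end{prop}

\begin{proof}
Let $\rho:S\to\Hom(\pi,G)$ realize $\varphi$, and let $b>d$. Rational homology
is spanned by images of closed oriented manifolds, so $S$ may be taken to be
such a manifold, of dimension $2d-b<d$. By \cite[Theorem 1.1]{BR}, a continuous
map from a closed manifold to a real algebraic set is homotopic within that set
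to a smooth map. Thus $\rho$ may be assumed smooth. Let $M$ be a smooth
manifold homotopy equivalent to $B\pi$. The bundle
$(S\times\widetilde M\times G)/\pi$ over $S\times M$ has a connection which is
flat on each slice $\{s\}\times M$. Every term of its curvature involves a
differential from $S$. The Chern--Weil form of an invariant polynomial of
degree $d>\dim S$ is therefore zero.
\end{proof}

\begin{prop}\label{prop:adjoint}
An admissible family of $G$--bundles is realizable if the associated family of
$G_{ad}$--bundles is realizable.
\end{prop}

\begin{proof}
Let $\pi$ be a model which realizes the family of $G_{ad}$--bundles, and let
$C=G/[G,G]$. The map $\Hom(\pi,C)\to\Map_*(B\pi,BC)$ is an equivalence onto the
path--components given by torsion classes in $H^2(\pi,\pi_1C)$. By
admissibility for $d=1$, the family of $C$--bundles lands in these
path--components. Hence the family of $(G_{ad}\times C)$--bundles is realized
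by $\pi$.

Let $P$ be the given $G$--bundle, pulled back to $S\times B\pi$. Since
$G\to G_{ad}\times C$ is a finite covering, $P$ is a finite covering space of
the associated $(G_{ad}\times C)$--bundle. Parallel transport along paths in
the slices $\{s\}\times B\pi$ lifts uniquely to $P$. The lifted transport is
$G$--equivariant, invariant under homotopy of paths, and continuous in $s$. Its
holonomy, in the trivialization over $S\times *$, is a map $S\to\Hom(\pi,G)$
which induces $P$.
\end{proof}

The following facts about mapping spaces are in \cite[Chapter II]{HMR}. The map
$[X,BG]\to[X,BG_\Q]$ is finite--to--one, so $\cM$ has finitely many
path--components. Each path--component $M$ is nilpotent with finitely generated
homotopy groups. Its rationalization $M_\Q$ is the null component of
$\Map_*(X,BG_\Q)$, and so
$$\pi_kM_\Q\cong\bigoplus_i\widetilde H^{2d_i-k}(X,\Q).$$

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
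For each path--component $M$ of $\cM$, consider the homomorphism
$$\lambda_k:\pi_kM\to\bigoplus_{d_i>k}H^{2d_i-k}(X,\Q).$$
Its image is a lattice of full rank. A family $\mathbb S^k\to M$ is admissible
exactly when it lies in the kernel of $\lambda_k$. It then satisfies condition
(a), unless possibly $k=d_i\ge2$ for some $i$. By Proposition
\ref{prop:necessary}, the image of $B_*$ is contained in $\ker\lambda_k$ for
every model.

Map a finite wedge of spheres (possibly a point) to each $M$, so as to generate
$\ker\lambda_k$ for all values of $k$ under consideration. Let $S$ be the
disjoint union of these wedges. By Theorem \ref{thm:main} the resulting family
is realizable. A model which realizes it has the stated properties, with $\rho$
the image of the appropriate wedge point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
In (1) all $d_i\ge2$, so every family is admissible and
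$\cM=\Map_*(X,BG)$. Apply Theorem \ref{thm:main}(c) to the $(\ell+1)$--skeleton
of a CW model for $\cM$ with finite skeleta.

In (2) each path--component $M$ of $\cM$ has $\pi_1M_\Q=0$. Let $F$ be the
homotopy fibre of $M\to M_\Q$. The fibre of $F\to M$ is the connected rational
space $\Omega M_\Q$, so $H_*(F,\Z/m)\cong H_*(M,\Z/m)$. These groups are finite
in each degree. Thus there is a map from a finite complex to $F$ which is onto
in mod $m$ homology through degree $\ell$. The corresponding family is null
homotopic in $M_\Q$, so its rational characteristic classes vanish. Apply
Theorem \ref{thm:main}(a) to the disjoint union of these families.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the freedom to choose the model is essential.

\begin{exm}\label{exm:torus}
Let $X$ be the $5$--torus and $G=SU(2)$. Pull back the non--zero element of
$\pi_5BSU(2)=\Z/2$ along the collapse map $X\to\mathbb S^5$. The result is a
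non--trivial bundle, because the top cell of $X$ splits off after one
suspension. It is not induced by a representation of $\Z^5$, since
$\Hom(\Z^5,SU(2))$ is path--connected \cite{AC}. Its rational characteristic
classes vanish, so it is induced by a representation of some other model of
$X$.
\end{exm}

\begin{exm}
Let $X=\mathbb S^n$. Based families parametrized by $\mathbb S^k$ correspond to
elements of $\pi_{n+k-1}(G)$. By Theorem \ref{thm:main}(b), all of these
elements are realizable if $k\ge n$, and exactly the torsion elements are
realizable if $k<n$.

If $G=SU(2)$ and $n\ge4$, then the null component of
$\Map_*(X,BG)\simeq\Omega^{n-1}\mathbb S^3$ is rationally trivial. Hence for
each $\ell$ there is a group $\pi$ with the homology of $\mathbb S^n$ such that
$\Hom(\pi,SU(2))\to\Omega^{n-1}\mathbb S^3$ has a homotopy section over the
$\ell$--skeleton of this component.
\end{exm}

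Next consider the middle components.

\begin{prop}\label{prop:isotropic}
Let $G=SU(2)$, let $c$ be the second Chern class, and let
$I\subset H^2(X,\R)$ be the span of the classes with cup square zero. If
$\varphi$ is realizable, then $c(\varphi)_2\in H^2(S,\R)\otimes I$.
\end{prop}

\begin{proof}
As in Proposition \ref{prop:necessary}, assume that $S$ is a closed oriented
surface and choose a connection over $S\times M$ which is flat on the slices.
In local coordinates $(u,v)$ on $S$ its curvature is
$$du\wedge\alpha+dv\wedge\beta+\gamma\,du\wedge dv,$$
where $\alpha$ and $\beta$ are $1$--forms along $M$ with values in the adjoint
bundle. Let $d_A$ be the covariant derivative along a slice. The Bianchi
identity gives $d_A\alpha=d_A\beta=0$. The commutator of $\nabla_u$ with $d_A$
is $[\alpha,-]$, and so $[\alpha,\alpha]=-d_A\nabla_u\alpha$.

Identify the Lie algebra of $SU(2)$ with $\R^3$ under the cross product. Then
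$$\langle\alpha,\beta\rangle\wedge\langle\alpha,\beta\rangle
=-\sum_{i,j}\alpha_i\wedge\alpha_j\wedge\beta_i\wedge\beta_j
=-\tfrac12\langle[\alpha,\alpha],[\beta,\beta]\rangle.$$
This form is exact, as $[\alpha,\alpha]$ is $d_A$--exact and $[\beta,\beta]$ is
$d_A$--closed. Thus at every point of $S$, the class of the closed form
$\langle\alpha,\beta\rangle$ in $H^2(M,\R)=H^2(X,\R)$ lies in $I$. The part of
the Chern--Weil form which has degree two along $S$ is a constant multiple of
$du\wedge dv\wedge\langle\alpha,\beta\rangle$. Integration over $S$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp2}]
As $\pi_5BSU(2)=\Z/2$, twice a generator of $\pi_4BSU(2)$ extends over
$\Sigma^2\mathbb{CP}^2=\mathbb S^4\cup_\eta e^6$. The adjoint family $\varphi$
has $c(\varphi)_2\ne0$ and $c(\varphi)_b=0$ for $b\neq 2$, so it is admissible.
For $\mathbb{CP}^2$ the subspace $I$ is zero, so $\varphi$ is not realizable.
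\end{proof}

This obstruction is unstable. By Theorem \ref{thm:main}(d), the same family
becomes realizable once the structure group is enlarged to $SU(4)$.

\section{Reduction to the Normalizer of a Maximal Torus}
\label{sec:normalizer}

In view of Proposition \ref{prop:adjoint}, it is assumed from now on that
\textsl{$G$ is semisimple}.

The following conventions are used. Spaces and diagrams of spaces are taken up
to levelwise weak equivalence, and fibres and pullbacks of spaces are homotopy
fibres and homotopy pullbacks. The symbols $A_\Q$ and $A_p$ denote the
functorial localizations of a space $A$ with respect to rational and mod $p$
homology. For simply connected spaces these are rationalization and
$p$--completion. If $H$ is a perfect discrete group, then $BH^+$ is the simply
connected plus construction. It is the localization of $BH$ with respect to
integral homology, and so is functorial \cite[VII.3]{BK}. The discrete group
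underlying a topological group $H$ is written $H^\delta$.

Let $S$ be a finite simplicial complex with ordered vertices. A simplicial
space $F_\bullet$ gives a contravariant functor
$\sigma\mapsto F(\sigma)=F_{\dim\sigma}$ on the poset of simplices of $S$.
Points of the space
$$\Gamma(S,F_\bullet)=\holim_{\sigma\subset S}F(\sigma)$$
will be called \textsl{sections} of $F_\bullet$. For a constant simplicial
space $A$ this is $\Map(S,A)$. Thus a map $F_\bullet\to A$, such as the map to
the realization $|F_\bullet|$, takes sections to maps $S\to A$.

Consider the simplicial group $G_n=\Map(\Delta^n,G)^\delta$. Each $G_n$ is
perfect (see Lemma \ref{lem:commutators}); put
$$Y_n=BG_n^+.$$
The inclusion of the constant maps gives an equivalence
$BG\to B\Map(\Delta^n,G)$ of simply connected spaces. Hence the maps
$BG_n\to B\Map(\Delta^n,G)$ induce an augmentation
$\epsilon:Y_\bullet\to BG$. The following criterion will be verified in
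\S\ref{sec:plus} and \S\ref{sec:finite}, which do not depend on the rest of
this section or on \S\ref{sec:rational}.

\begin{thm}\label{thm:criterion}
A family $\varphi$ is realizable if it is homotopic to the image under
$\epsilon$ of a section of $\Map_*(X,Y_\bullet)$.
\end{thm}

Let $T\subset G$ be a maximal torus, with normalizer $N$ and Weyl group $W$.
Milnor \cite{Milnor} showed that $BG^\delta\to BG$ is split onto in mod $p$
homology. A splitting of spaces is needed here, and it must be compatible with
$N$. The construction is close to that of the discrete models of Broto, Levi
and Oliver \cite{BLO}.

\begin{prop}\label{prop:section}
For each prime $p$ there is a map $s_p:(BG)_p\to(Y_0)_p$ such that
$\epsilon\circ s_p$ is homotopic to the identity, and such that the composite
$$BN^\delta\to(BG)_p\xrightarrow{s_p}(Y_0)_p$$
is homotopic to the map induced by the inclusion $N^\delta\subset G^\delta$.
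\end{prop}

\begin{proof}
Let $H$ be a compact Lie group. A closed subgroup $P\subset H$ is
$p$--stubborn if it is an extension of a finite $p$--group by a normal torus,
and $N_H(P)/P$ is finite with no non--trivial normal $p$--subgroup. Let
$\mathcal R_p(H)$ be the category of orbits $H/P$ with $P$ $p$--stubborn. Its
morphism sets are finite. By \cite[Theorem 1.4]{JMO}, the map
$$\hocolim_{\mathcal R_p(H)}\ EH\times_H H/P\to BH$$
is a mod $p$ homology equivalence. Since the category is discrete, the same
construction can be made without topologies:
$$D(H)=\hocolim_{\mathcal R_p(H)}\ EH^\delta\times_{H^\delta}(H/P)^\delta.$$
The map $BP^\delta\to BP$ is a mod $p$ equivalence whenever the identity
component of $P$ is a torus \cite[Lemma 3]{Milnor}. Hence the composite
$D(H)\to BH^\delta\to BH$ is a mod $p$ equivalence. Define $s_p$ to be
$$(BG)_p\simeq D(G)_p\to(BG^\delta)_p=(Y_0)_p.$$
The first assertion is then clear.

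Every $p$--stubborn subgroup $P$ of $N$ contains $T$. For otherwise the finite
$p$--group $PT/T$ acts on the non--trivial torus $T/(T\cap P)$, and it fixes an
element of order $p$. The fixed subgroup is $N_T(P)/(T\cap P)$, an abelian
normal subgroup of the finite group $N_N(P)/P$. Its Sylow $p$--subgroup would
be a non--trivial normal $p$--subgroup of $N_N(P)/P$.

Thus $T$ is the identity component of $P$. It follows that $N_G(P)\subset N$,
and that $P$ is $p$--stubborn in $G$. The functor $N/P\mapsto G/P$ gives a
commutative diagram
\[
\begin{CD}
D(N) @>>> BN^\delta @>>> BN\\
@VVV @VVV @VVV\\
D(G) @>>> BG^\delta @>>> BG.
\end{CD}
\]
It shows that the two maps $BN^\delta\to(Y_0)_p$ in the statement agree on
$D(N)$. Both maps in the top row are mod $p$ equivalences, so the two maps are
homotopic.
\end{proof}

Since $(BG)_p$ and $(Y_0)_p$ are simply connected, the maps and homotopies in
Proposition \ref{prop:section} can be taken to be pointed.

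Next a small simplicial subgroup of $G_\bullet$ is defined. Write
$T=(L\otimes\R)/L$ for a lattice $L$, and let $\ft=L\otimes\Q$. Let
$T_n\cong\ft^{n+1}/L$ be the group of maps $\Delta^n\to T$ which lift to affine
maps taking the vertices into $\ft$. Thus $T_0$ is the torsion subgroup of $T$.
As $T/T_0$ is a rational vector space, $H^2(W,T/T_0)=0$. So there is a subgroup
$N_0\subset N$ which maps onto $W$ and meets $T$ in $T_0$. Put
$$N_n=T_nN_0\subset G_n,\qquad U_n=\Q^{n+1}/\Q,\qquad Z_n=(BN_n)_\Q.$$
Here $\Q^{n+1}$ is the space of functions on the vertices of $\Delta^n$, and
$\Q$ is the subspace of constants. The simplicial vector space
$\Q^{\bullet+1}$ is contractible, so $U_\bullet$ is a $K(\Q,1)$.

\begin{lem}\label{lem:normalizer}
\begin{enumerate}
\item The map $BN_0\to BN_n$ is a mod $p$ equivalence for every $p$.
\item The space $Z_n$ is simply connected, and it is naturally equivalent to
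$B((U_n\otimes\ft)\rtimes W)_\Q$.
\item The augmentation induces an equivalence $|Z_\bullet|\to BG_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $T_n/T_0=U_n\otimes\ft$ is a rational vector space. Thus
$BT_0\to BT_n$ is a mod $p$ equivalence, and (1) follows from the spectral
sequences of the extensions over $W$.

The subgroup $N_0/T_0$ gives a natural splitting
$N_n/T_0=(U_n\otimes\ft)\rtimes W$, and $T_0$ is rationally acyclic. As $G$ is
semisimple, $H_1(N_n,\Q)=(U_n\otimes\ft)_W=0$. Hence $Z_n$ is simply connected
\cite[VII.3.2]{BK}. This proves (2).

The inclusion of $N_\bullet$ in the singular complex of $N$ is a weak
equivalence, because $\ft^{\bullet+1}$ is contractible. So
$|BN_\bullet|\simeq BN$, and $BN\to BG$ is a rational homology equivalence.
Since $|Z_\bullet|$ is simply connected and rational, (3) follows.
\end{proof}

\begin{thm}\label{thm:reduction}
A family $\varphi$ is realizable if its rationalization
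$\varphi_\Q:S\to\Map_*(X,BG_\Q)$ is homotopic to the image of a section of
$\Map_*(X,Z_\bullet)$.
\end{thm}

\begin{proof}
For a simply connected space $A$ write $\widehat A=\prod_pA_p$. By the
arithmetic square, $A$ is naturally the pullback of
$A_\Q\to(\widehat A)_\Q\leftarrow\widehat A$. No finiteness hypothesis is
required for this \cite{DDK}.

Let $s:\widehat{BG}\to\widehat Y_0\to\widehat Y_\bullet$ be given by the maps
$s_p$ and the degeneracies. Consider the square of pointed simplicial spaces
\[
\begin{CD}
BN_\bullet @>>> Y_\bullet\\
@V{\epsilon}VV @VVV\\
\widehat{BG} @>{s}>> \widehat Y_\bullet.
\end{CD}
\]
By Lemma \ref{lem:normalizer}(1), a map of simplicial spaces
$BN_\bullet\to(Y_\bullet)_p$ is determined up to homotopy by its restriction to
the constant simplicial space $BN_0$. That restriction is the same thing as a
map $BN_0\to(Y_0)_p$. Hence the square commutes up to homotopy, by Proposition
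\ref{prop:section}.

Choose such a homotopy and rationalize. The result is a diagram
\[
\begin{CD}
Z_\bullet @>>> (\widehat{BG})_\Q @<<< \widehat{BG}\\
@VVV @VV{s_\Q}V @VV{s}V\\
(Y_\bullet)_\Q @>>> (\widehat Y_\bullet)_\Q @<<< \widehat Y_\bullet.
\end{CD}
\]
The pullback of the top row is $Z_\bullet\times_{BG_\Q}BG$, and that of the
bottom row is $Y_\bullet$. Thus there is a pointed map
$$\theta:Z_\bullet\times_{BG_\Q}BG\to Y_\bullet.$$
Since $\epsilon\circ s$ is homotopic to the identity, $\epsilon\circ\theta$
agrees with the projection to $BG$ after composition with
$BG\to\widehat{BG}$.

The functor $\Gamma(S,\Map_*(X,-))$ preserves pullbacks. So the hypothesis
provides a section of $\Map_*(X,Z_\bullet\times_{BG_\Q}BG)$ which projects to
$\varphi$. Applying $\theta$ gives a section of $\Map_*(X,Y_\bullet)$. Its
image $\varphi'$ under $\epsilon$ is realizable by Theorem \ref{thm:criterion},
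and it agrees with $\varphi$ in $[S_+\wedge X,\widehat{BG}]$. Maps from a
finite complex to a simply connected space of finite type are determined up to
homotopy by their completions \cite[VI.8.1]{BK}. Hence
$\varphi'\simeq\varphi$.
\end{proof}

\section{Some Rational Computations}\label{sec:rational}

In this section $Z_\bullet$ is compared with a product of Eilenberg--MacLane
spaces, and Theorem \ref{thm:main} is deduced. All homology and cohomology has
rational coefficients.

For a finite dimensional rational vector space $U$, let
$$Z(U)=B((U\otimes\ft)\rtimes W)_\Q,\qquad
K(U)=\prod_{i=1}^rK(\Lambda^{d_i}U,d_i).$$
Thus $H_*(Z(U))=\Lambda^*(U\otimes\ft)_W$ and $Z_\bullet=Z(U_\bullet)$. Put
$K_\bullet=K(U_\bullet)$. There are exact sequences of simplicial vector spaces
\begin{equation}\label{eq:koszul}
0\to\Lambda^dU_\bullet\to\Lambda^{d+1}\Q^{\bullet+1}\to
\Lambda^{d+1}U_\bullet\to0
\end{equation}
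with contractible middle term. Hence $\Lambda^dU_\bullet$ is a $K(\Q,d)$, and
$|K_\bullet|=\prod_iK(\Q,2d_i)$.

By Chevalley's theorem, $\Sym(\ft^*)^W$ is a polynomial algebra on generators
$f_i$ of degree $d_i\ge2$. In type $A$ these will be taken to be the power
sums. A symmetric $d$--linear form $f$ on $\ft$ defines a map
$\bar f:\Lambda^d(U\otimes\ft)\to\Lambda^dU$ by
$$\bar f\big((u_1\otimes t_1)\wedge\dots\wedge(u_d\otimes t_d)\big)
=f(t_1,\dots,t_d)\,u_1\wedge\dots\wedge u_d.$$
If $f$ is $W$--invariant, then
$$[(v_1,w_1)|\cdots|(v_d,w_d)]\mapsto
\bar f(v_1\wedge w_1v_2\wedge\dots\wedge w_1\cdots w_{d-1}v_d)$$
is a normalized cocycle on $(U\otimes\ft)\rtimes W$. Indeed, it is obtained by
applying $\bar f$ to a cup power of the crossed homomorphism $(v,w)\mapsto v$.
On $H_d$ it induces $d!\,\bar f$. The cocycles for $f_1,\dots,f_r$ define a
pointed map
$$q:Z(U)\to K(U)$$
which is natural in $U$.

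\begin{lem}\label{lem:realization}
The map $|q|:|Z_\bullet|\to|K_\bullet|$ is an equivalence.
\end{lem}

\begin{proof}
Both spaces are simply connected and rational. As
$|B(U_\bullet\otimes\ft)|=K(\ft,2)$, the cohomology of $|Z_\bullet|$ is
$\Sym(\ft^*)^W$. It suffices to show that the $i$--th fundamental class pulls
back to a non--zero multiple of $f_i$.

For any vector space $\ft$ and any $f\in\Sym^d(\ft^*)$, the cocycle above with
$W=1$ gives a class $\kappa(f)\in H^{2d}(K(\ft,2))=\Sym^d(\ft^*)$. The operator
$\kappa$ is linear and natural in $\ft$. Since powers of linear forms span
$\Sym^d(\ft^*)$, it is multiplication by a scalar, which can be computed for
$\ft=\Q$. In that case the map $BU_\bullet\to K(\Lambda^dU_\bullet,d)$ is
levelwise an isomorphism on $H_d$. On both sides the levelwise homology $H_t$
is a natural summand of $U^{\otimes t}$, and $U_\bullet^{\otimes t}$ is a
$K(\Q,t)$. So both spectral sequences $E^2_{s,t}=\pi_sH_t$ are concentrated on
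the line $s=t$. The map of realizations is therefore an isomorphism on
$H_{2d}$, and the scalar is not zero.
\end{proof}

\begin{prop}\label{prop:kernel}
For each $t\ge2$ the map $q_*:\pi_tZ(U)\to\pi_tK(U)$ is onto. Its kernel
$J_t(U)$ has the following properties.
\begin{enumerate}
\item The simplicial vector space $J_t(U_\bullet)$ is contractible.
\item $J_2=0$.
\item If $G_{ad}=PU(n)$, then $J_t=0$ for $t<n$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\pi_tZ(U)$ embeds naturally in $H_{t-1}(\Omega Z(U))$. By the
Eilenberg--Moore spectral sequence, the latter has a finite natural filtration
whose quotients are subquotients of tensor products of the groups $H_j(Z(U))$.
The functors $U\mapsto U^{\otimes k}$ are finite direct sums of simple
functors, namely the Schur functors of degree $k$. It follows that the functor
$\pi_tZ(-)$ has a finite composition series whose quotients are Schur functors.

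Multiplication by $2$ on $U$ acts on a Schur functor of degree $k$ as $2^k$.
Taking generalized eigenspaces gives a natural decomposition
$\pi_tZ=\bigoplus_k(\pi_tZ)^{(k)}$, where the composition factors of
$(\pi_tZ)^{(k)}$ are summands of $U^{\otimes k}$. Since
$U_\bullet^{\otimes k}$ is a $K(\Q,k)$, the simplicial vector space
$(\pi_tZ)^{(k)}(U_\bullet)$ has homotopy only in degree $k$.

Now consider the spectral sequence
$$E^2_{s,t}=\pi_s(\pi_tZ_\bullet)\Longrightarrow\pi_{s+t}|Z_\bullet|$$
of a levelwise connected simplicial space \cite[Theorem B.5]{BF}.
Multiplication by $2$ acts on the column $s$ with $2^s$ as its only eigenvalue.
So all differentials vanish, and $E^2_{s,t}$ is naturally the generalized
$2^s$--eigenspace of $\pi_{s+t}|Z_\bullet|$. The same holds for $K_\bullet$. By
Lemma \ref{lem:realization}, the map $\pi_tZ_\bullet\to\pi_tK_\bullet$ is
therefore a weak equivalence of simplicial vector spaces.

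The functor $\pi_tK$ is a sum of copies of the simple functor $\Lambda^t$. If
$q_*$ were not onto, there would be a split surjection $\pi_tK\to\Lambda^t$
which vanishes on its image. This is impossible, as $\Lambda^tU_\bullet$ is not
contractible. Thus $q_*$ is onto, and (1) follows.

For (2), note that
$$H_2(Z(U))=\Lambda^2U\otimes(\Sym^2\ft)_W\ \oplus\
\Sym^2U\otimes(\Lambda^2\ft)_W.$$
The representation $\ft$ is a sum of pairwise non--isomorphic, absolutely
irreducible, orthogonal representations of $W$. So $(\Lambda^2\ft)_W=0$. The
$f_i$ of degree two are a basis for the dual of $(\Sym^2\ft)_W$. Hence $q$ is
an isomorphism on $H_2=\pi_2$.

For (3) it suffices, by the Whitehead theorem, to show that $q$ is an
isomorphism in cohomology through degree $n$. Let $R=\Lambda^*(U^*)$, so that
$\Lambda^*(U^*\otimes\Q^n)=R^{\otimes n}$. For $x\in R$ let
$P(x)=\sum 1\otimes\dots\otimes x\otimes\dots\otimes1$. The graded commutative
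monomials of length at most $n$ in the $P(x)$, with $x$ running over a
homogeneous basis of $R^{>0}$, form a basis for $(R^{\otimes n})^{\Sigma_n}$.
Indeed, they are triangular with respect to the basis of symmetrized tensors,
ordered by the number of factors different from $1$. Through degree $n$ the
restriction on length is vacuous. So in that range the invariants agree with
the free graded commutative algebra on $P(R^{>0})$. Dividing by the ideal
generated by $P(U^*)$ gives
$\Lambda^*(U^*\otimes\ft^*)^{\Sigma_n}=H^*(Z(U))$. Through degree $n$, this
algebra is thus free on the subspaces $P(\Lambda^dU^*)$ with $2\le d\le n$.
These are the images of the generators of $H^*(K(U))$.
\end{proof}

For a simplicial vector space $A_\bullet$, write $\lim^jA$ for the derived
limits over the poset of simplices of $S$. Thus
$\pi_0\Gamma(S,K(A_\bullet,j))=\lim^jA$.

\begin{lem}\label{lem:sections}
\begin{enumerate}
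\item If $A_\bullet$ is contractible, then $\lim^jA=0$ for $j>0$.
\item Let $H$ be a vector space and $j\ge0$. Every map from $S$ to
$|K(H\otimes\Lambda^dU_\bullet,j)|=K(H,d+j)$ is homotopic to the image of a
section of $K(H\otimes\Lambda^dU_\bullet,j)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $A_\bullet$ is a contractible Kan complex. So $A(\sigma)$ maps onto the
limit of $A$ over the faces of $\partial\sigma$. The assertion follows by
induction on the number of simplices, using Mayer--Vietoris sequences.

If $j=0$ in (2), then a section is a simplicial map from $S$ to the Kan complex
$H\otimes\Lambda^dU_\bullet$, and every homotopy class contains one. If $j>0$,
then the connecting map of \eqref{eq:koszul} is a map of simplicial spaces
$$K(H\otimes\Lambda^{d+1}U_\bullet,j-1)\to K(H\otimes\Lambda^dU_\bullet,j)$$
which is an equivalence on realizations. Use induction on $j$.
\end{proof}

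\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:reduction}, it is enough to find a section of
$\Map_*(X,Z_\bullet)$ which induces $\varphi_\Q$. Choose a quasi--isomorphism
between the reduced rational cochains of $X$ and their cohomology. This gives
equivalences
\begin{equation}\label{eq:split}
\Map_*(X,K(A_\bullet,t))\simeq
\prod_{b\le t}K(\widetilde H^b(X)\otimes A_\bullet,t-b),
\end{equation}
which are compatible with the analogous splittings for the realizations
$|K(A_\bullet,t)|$.

First a section of $\Map_*(X,K_\bullet)$ is constructed. Under the equivalences
$BG_\Q\simeq|Z_\bullet|\simeq|K_\bullet|$, the fundamental classes correspond
to generators $c_i\in H^{2d_i}(BG)$. The family $\varphi_\Q$ becomes the map
$$S\to\prod_i\prod_{b\le2d_i}K(\widetilde H^b(X),2d_i-b)$$
with components $c_i(\varphi)_b$. By admissibility only those with $b\le d_i$
can be non--zero. By \eqref{eq:split} and Lemma \ref{lem:sections}(2), this map
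is induced by a section $z^1$ of $\Map_*(X,K_\bullet)$. In case (a), take $z^1$
to be zero in the factors with $b=d_i$. It then takes values in the null
components of the spaces $\Map_*(X,K(\sigma))$.

By Lemma \ref{lem:realization}, it remains to lift $z^1$ through $q$. The
levelwise fibre of $q$ is simply connected, with homotopy groups $J_t$. So
$Z_\bullet$ is the limit of the Moore--Postnikov tower
$$K_\bullet=Z^1_\bullet\leftarrow Z^2_\bullet\leftarrow Z^3_\bullet
\leftarrow\cdots,$$
in which $Z^t_\bullet$ is the fibre of a map of simplicial spaces
$Z^{t-1}_\bullet\to K(J_t(U_\bullet),t+1)$. Each map in this tower is levelwise
onto on homotopy groups.

Suppose that $z^1$ has been lifted to a section $z^{t-1}$ of
$\Map_*(X,Z^{t-1}_\bullet)$. By \eqref{eq:split}, Proposition
\ref{prop:kernel}(1) and Lemma \ref{lem:sections}(1),
\begin{equation}\label{eq:obstruction}
\pi_0\Gamma\big(S,\Map_*(X,K(J_t(U_\bullet),j))\big)
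=H^j(X)\otimes{\lim}^0J_t\qquad(j>0).
\end{equation}
The obstruction to the next lift lies in this group for $j=t+1$. Since
$\lim^0J_t\subset\prod_\sigma J_t(\sigma)$, it vanishes provided that each of
the maps $X\to Z^{t-1}(\sigma)$ given by $z^{t-1}$ lifts separately to
$Z^t(\sigma)$.

In cases (c) and (d) the obstruction group is zero for all $t$, by parts (2)
and (3) of Proposition \ref{prop:kernel}. In case (b), $X$ is rationally a
wedge of spheres. The separate lifts then exist because
$Z^t(\sigma)\to Z^{t-1}(\sigma)$ is onto on homotopy groups.

In case (a), assume inductively that $z^{t-1}$ takes values in the null
components. Then the separate lifts exist, and hence so does a lift $z^t$. It
must be adjusted so that it again takes values in the null components. The
principal fibration
$$\Map_*(X,Z^t(\sigma))\to\Map_*(X,Z^{t-1}(\sigma))$$
is onto on fundamental groups at the constant map, since $\Sigma X$ is
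rationally a wedge of spheres. Therefore $H^t(X)\otimes J_t(\sigma)$ acts
freely and transitively on the set of path--components which lie over the null
component. So $z^t$ determines an element of $H^t(X)\otimes J_t(\sigma)$ for
each $\sigma$, and these elements are compatible with passage to faces. By
\eqref{eq:obstruction} for $j=t$, they come from a section of
$\Map_*(X,K(J_t(U_\bullet),t))$. Translating $z^t$ by the negative of this
section gives the required lift.

In every case there is thus a compatible sequence of lifts $z^t$. It defines a
section of $\Map_*(X,Z_\bullet)$ over $z^1$, and the theorem follows.
\end{proof}

\section{Plus Constructions for Groups of Maps}\label{sec:plus}

The last two sections establish Theorem \ref{thm:criterion}. The group $G$ is
still semisimple.

\begin{lem}\label{lem:commutators}
There is a perfect subgroup $\Pi\subset G$ with generators $a_1,\dots,a_m$, a
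ball $V$ about $1\in G$, and continuous maps $u_j:V\to G$ with $u_j(1)=1$, such
that
$$g=[a_1,u_1(g)]\cdots[a_m,u_m(g)]\qquad\text{for all }g\in V.$$
Consequently, the group of null homotopic maps from a compact space to $G$ is
generated by its subgroups conjugate to $\Pi$. In particular it is perfect.
\end{lem}

\begin{proof}
A binary icosahedral subgroup of $SU(2)$ is perfect, and it is a maximal closed
subgroup. So two distinct ones generate a dense perfect subgroup. Let $\Pi$ be
generated by the images of this subgroup under the homomorphisms $SU(2)\to G$
given by the simple roots. Then $\Pi$ is finitely generated, perfect and dense.
The differential of $(u_j)\mapsto\prod_j[a_j,u_j]$ at $(1,\dots,1)$ is
$(\xi_j)\mapsto\sum_j(\mathrm{Ad}\,a_j-1)\xi_j$. It is onto, because the
coadjoint representation has no non--zero invariant vectors. The $u_j$ are the
components of a local section.

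A null homotopic map from a compact space to $G$ is a product of maps $g$ with
values in $V$. For such a map each $u_j\circ g$ is null homotopic, and the
formula gives the last statement.
\end{proof}

For a subcomplex $A\subset S$, let $\cG(A)$ be the discrete group of germs along
$A$ of continuous maps from neighborhoods of $A$ in $S$ to $G$. Thus
$\cG(S)=\Map(S,G)^\delta$. Let $\cG^\circ(A)$ be the normal subgroup of germs
which are null homotopic on $A$, or equivalently on a small neighborhood of
$A$. By Lemma \ref{lem:commutators} it is generated by conjugates of $\Pi$. For
a simplex $\sigma$ the group $\cG(\sigma)=\cG^\circ(\sigma)$ is perfect. Put
$$\Gamma(A)=\holim_{\sigma\subset A}B\cG(\sigma)^+,$$
and let $\Gamma^\circ(A)$ be the path--component of the base--point.

As in \S\ref{sec:normalizer}, the restrictions $\cG(\sigma)\to\Map(\sigma,G)$
give augmentations $B\cG(\sigma)^+\to BG$, and hence a map
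$\epsilon:\Gamma(A)\to\Map(A,BG)$. The composite
\begin{equation}\label{eq:evaluation}
B\cG(A)\to\Gamma(A)\xrightarrow{\epsilon}\Map(A,BG)
\end{equation}
is adjoint to the evaluation map $A\times B\cG(A)\to BG$. This is because the
evaluation maps $\sigma\times B\Map(\sigma,G)\to BG$ provide an inverse to the
equivalence $\Map(A,BG)\to\holim B\Map(\sigma,G)$ given by the constant maps.

\begin{thm}\label{thm:descent}
The map $B\cG(A)\to\Gamma^\circ(A)$ is acyclic, and its kernel on fundamental
groups is $\cG^\circ(A)$.
\end{thm}

The main step concerns a single simplex $\sigma$. Write $E=\cG(\sigma)$ and
$Q=\cG^\circ(\partial\sigma)$. Suppose that $h_t$ is a homotopy from the
constant map $h_0=1$ to a map $h_1$, and that $\chi$ is a continuous function
with values in $[0,1]$. Write $h_\chi$ for the map $x\mapsto h_{\chi(x)}(x)$.
If $\chi$ is equal to $1$ near $\partial\sigma$ and has small support, then
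$h_\chi$ extends the germ of $h_1$ along $\partial\sigma$. Hence restriction
$E\to Q$ is onto. Let $C$ be its kernel, the group of germs along $\sigma$
which are trivial near $\partial\sigma$.

\begin{lem}\label{lem:fibre}
Let $F$ be the fibre of $BE^+\to BQ^+$. Then $F$ is connected, and the natural
map $BC\to F$ is acyclic.
\end{lem}

\begin{proof}
Let $C^\circ\subset C$ consist of the germs which have a null homotopy that is
constantly $1$ on a neighborhood of $\partial\sigma$. This subgroup is normal
in $E$. It contains $[E,C]$, because every element of $E$ is null homotopic. In
particular $C/C^\circ$ is abelian.

The group $C^\circ$ is perfect. Indeed, it is generated by germs $g$ which take
values in $V$ and are trivial on some open set $O\supset\partial\sigma$. For
these, $g=\prod_j[a_j,u_j\circ g]$ with $u_j\circ g\in C^\circ$. Using a path
from $1$ to $a_j$, choose an element of $C^\circ$ which equals $a_j$ outside of
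$O$. Replacing $a_j$ by this element does not change the commutator.

Next, $E$ acts trivially on $H_*(C,\Z)$ and on $H_*(C^\circ,\Z)$. To see this,
note that a homology class comes from a subgroup generated by finitely many
germs $g_i$. These are all trivial on one open set $O\supset\partial\sigma$.
Given $e\in E$, choose a homotopy $h_t$ from $1$ to $e$, and a function $\chi$
supported in $O$ which equals $1$ near $\partial\sigma$. The germ $e'=h_\chi$
commutes with each $g_i$. Deforming $\chi$ linearly to the constant function
$1$ shows that $e(e')^{-1}\in C^\circ$. So on the $g_i$, conjugation by $e$
agrees with conjugation by an element of $C^\circ$, as required.

The spaces $BE^+$ and $BQ^+$ are simply connected, so $F$ is connected and
simple. Compare the fibrations
\[
\begin{CD}
BC @>>> BE @>>> BQ\\
@VVV @VVV @VVV\\
F @>>> BE^+ @>>> BQ^+.
\end{CD}
\]
In each row the fundamental group of the base acts trivially on the homology of
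the fibre. By the comparison theorem for spectral sequences \cite{Zeeman}, the
map $BC\to F$ is an isomorphism in integral homology. Since $\pi_1F$ is
abelian, this map factors through the plus construction $BC^+$ with respect to
$C^\circ$. The fundamental group $C/C^\circ$ of $BC^+$ is abelian, and it acts
trivially on the homology $H_*(C^\circ,\Z)$ of the universal cover. Thus $BC^+$
is nilpotent. A homology isomorphism between nilpotent spaces is an equivalence
\cite{Dror}, so $BC^+\simeq F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Consider first the kernel of $\cG(A)\to\pi_1\Gamma(A)$. The map
$BG^\delta\to\Gamma(A)$ given by the constants factors through the simply
connected space $(BG^\delta)^+$. So the kernel contains $\Pi$, and hence
$\cG^\circ(A)$. Conversely, \eqref{eq:evaluation} takes a germ to its class in
$\pi_1\Map(A,BG)=[A,G]$. So the kernel is exactly $\cG^\circ(A)$.

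Acyclicity is proved by induction on the number of simplices, starting with the
empty complex. Let $A'=A\cup\sigma$, where $A\cap\sigma=\partial\sigma$. Then
$$\cG(A')=\cG(A)\times_{\cG(\partial\sigma)}E,\qquad
\Gamma(A')\simeq\Gamma(A)\times_{\Gamma(\partial\sigma)}BE^+.$$
By the inductive hypothesis for $\partial\sigma$, the universal cover of
$\Gamma^\circ(\partial\sigma)$ is $BQ^+$. The map
$BE^+\to\Gamma^\circ(\partial\sigma)$ lifts to this cover.

Let $H\subset\cG(A)$ be the inverse image of $Q$. Pull the universal cover back
to $\Gamma^\circ(A)$, and let $D$ be the path--component of the base--point. By
the inductive hypothesis for $A$, the space $D$ is the covering of
$\Gamma^\circ(A)$ with fundamental group $H/\cG^\circ(A)$, and $BH\to D$ is
acyclic. Since $F$ is connected,
$\Gamma^\circ(A')\simeq D\times_{BQ^+}BE^+$. Also
$\cG(A')=H\times_QE$. Thus there is a map of fibrations
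\[
\begin{CD}
BC @>>> B\cG(A') @>>> BH\\
@VVV @VVV @VVV\\
F @>>> \Gamma^\circ(A') @>>> D.
\end{CD}
\]
The left vertical map is acyclic by Lemma \ref{lem:fibre}, and the right one is
acyclic. Acyclic maps are closed under pullback and composition, and they are
detected on fibres. So the middle map is acyclic.
\end{proof}

\section{Sections Give Families of Homomorphisms}\label{sec:finite}

Theorem \ref{thm:descent} produces a flat family over a large space which maps
acyclically to $X$. It remains to replace that space by a finite complex. A
group is \textsl{locally perfect} if each of its finite subsets lies in a
finitely generated perfect subgroup. The following lemma goes back to Vogel
\cite{Vogel}; see also \cite{HV}. A proof is included for completeness.

\begin{lem}\label{lem:vogel}
Let $F$ be an acyclic space with locally perfect fundamental group. Then every
map from a finite complex $L$ to $F$ extends over a finite acyclic complex
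containing $L$.
\end{lem}

\begin{proof}
Since $F$ is acyclic, the map extends over a connected finite complex in which
the reduced homology of $L$ dies. The image of the fundamental group of that
complex lies in a finitely generated perfect subgroup of $\pi_1F$. Attach
circles for the generators of this subgroup. Then attach $2$--cells which
express the old generators as words in the new ones, and the new generators as
products of commutators. Iteration gives finite complexes
$L\subset L_1\subset L_2\subset\cdots$ over $F$, where each $\pi_1L_i$ is
perfect and each inclusion is zero in reduced homology.

The telescope of the $L_i^+$ is simply connected and acyclic, and so it is
contractible. Hence $L\to L_i^+$ is null homotopic for some $i$. Then
$L\to L_i$ lifts to the fibre $F'$ of $L_i\to L_i^+$. The space $F'$ is
acyclic. It fibres over the finite complex $L_i$ with fibre $\Omega L_i^+$, the
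loop space of a simply connected finite complex. So $F'$ may be taken to be a
complex with finite skeleta.

Choose $n\ge2$ so that $L$ maps into the $n$--skeleton of $F'$. The only
reduced homology of this skeleton is a free abelian group in degree $n$, and it
is generated by the attaching maps of the $(n+1)$--cells. A basis is therefore
represented by spheres which are null homotopic in $F'$. Attaching cells along
them gives a finite acyclic complex through which $L\to F$ factors up to
homotopy. A mapping cylinder turns this factorization into an extension.
\end{proof}

\begin{lem}\label{lem:locperf}
The fibre of $B\cG(S)\to\Gamma^\circ(S)$ has locally perfect fundamental group.
\end{lem}

\begin{proof}
By Theorem \ref{thm:descent}, this fundamental group $H$ is a perfect central
extension of $\cG^\circ(S)$. The union $H'$ of the finitely generated perfect
subgroups of $H$ is a locally perfect subgroup.

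Let $b_1,\dots,b_m$ generate a conjugate of $\Pi$. Write each $b_j$ as a
product of commutators of words in the $b_i$. The same expressions, evaluated
on arbitrary lifts of the $b_i$, define lifts $\tilde b_j\in H$ which do not
depend on the choices. The $\tilde b_j$ then satisfy the same equations, so
they generate a perfect group. Since the conjugates of $\Pi$ generate
$\cG^\circ(S)$, it follows that $H'$ maps onto $\cG^\circ(S)$. As the extension
is central, $H=[H,H]=[H',H']=H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The first step is to pass from maps on simplices to germs. Fix
$0<\eta<1/(1+\dim S)$. Define $r:S\to S$ by replacing each barycentric
coordinate $t_v$ with $\max(t_v-\eta,0)$, and rescaling so that the sum is one.
The map $r$ carries a neighborhood of each simplex $\sigma$ into $\sigma$. So
$g\mapsto g\circ r$ defines homomorphisms
$\Map(\sigma,G)^\delta\to\cG(\sigma)$, which are compatible with faces. The
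induced continuous endomorphisms of $\Map(\sigma,G)$ fix the constants. Hence
the resulting maps $Y(\sigma)\to B\cG(\sigma)^+$ commute with the
augmentations. The given section thus yields a pointed map
$y:X\to\Gamma^\circ(S)$ such that $\epsilon\circ y$ is adjoint to $\varphi$, up
to homotopy.

Convert $B\cG(S)\to\Gamma^\circ(S)$ into a fibration, and let $\widetilde X\to X$
be its pullback along $y$. Triangulate $X$ with the base--point as a vertex.
For each simplex $\tau$ of $X$, the inverse image $\widetilde X_\tau$ is
acyclic with locally perfect fundamental group, by Theorem \ref{thm:descent}
and Lemma \ref{lem:locperf}.

Finite acyclic complexes $X'_\tau$, with maps $X'_\tau\to\widetilde X_\tau$,
are now chosen by induction on $\dim\tau$. For a vertex take a point, mapped to
the base--point if the vertex is the base--point. In general, apply Lemma
\ref{lem:vogel} to the union of the complexes already chosen for the proper
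faces of $\tau$. The union $X'$ of all the $X'_\tau$ is a finite pointed
complex with a map to $\widetilde X$. The composite $X'\to X$ takes the acyclic
complex $X'_\tau$ into $\tau$. By Mayer--Vietoris sequences, it induces
isomorphisms in homology for all local coefficients on $X$.

By \cite{Maunder} there is a finite aspherical complex $B\pi$ with an acyclic
map to $X'$, which may be taken to be pointed. Then $\pi$ is an aspherical
model of $X$. The pointed map $B\pi\to\widetilde X\to B\cG(S)$ is induced by a
homomorphism $\pi\to\Map(S,G)$, that is, by a continuous map
$\rho:S\to\Hom(\pi,G)$. By the description of \eqref{eq:evaluation},
$B\circ\rho$ is adjoint to the composite of $B\pi\to X$ with
$\epsilon\circ y$. Thus $\rho$ realizes $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Adem and F.~R.~Cohen, {\em Commuting elements and spaces of
homomorphisms}, Math. Ann. \textbf{338} (2007), 587--626.

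\bibitem{AB} M.~F.~Atiyah and R.~Bott, {\em The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{BR} T.~Baird and D.~A.~Ramras, {\em Smoothing maps into algebraic sets
and spaces of flat connections}, Geom. Dedicata \textbf{174} (2015), 359--374.

\bibitem{BF} A.~K.~Bousfield and E.~M.~Friedlander, {\em Homotopy theory of
$\Gamma$--spaces, spectra, and bisimplicial sets}, Lecture Notes in Math.
\textbf{658}, Springer (1978), 80--130.

\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \textbf{Homotopy Limits,
Completions and Localizations}, Lecture Notes in Math. 304, Springer (1972).

\bibitem{BLO} C.~Broto, R.~Levi and B.~Oliver, {\em Discrete models for the
$p$--local homotopy theory of compact Lie groups and $p$--compact groups},
Geom. Topol. \textbf{11} (2007), 315--427.

\bibitem{Davis} A.~Davis, {\em The homotopy type of spaces of flat connections
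for classical Lie groups}, arXiv:2512.15004.

\bibitem{Dror} E.~Dror, {\em A generalization of the Whitehead theorem},
Lecture Notes in Math. \textbf{249}, Springer (1971), 13--22.

\bibitem{DDK} E.~Dror, W.~G.~Dwyer and D.~M.~Kan, {\em An arithmetic square for
virtually nilpotent spaces}, Illinois J. Math. \textbf{21} (1977), 242--254.

\bibitem{Freedman} M.~Freedman, {\em Controlled Mather--Thurston theorems},
arXiv:2006.00374.

\bibitem{FM} E.~M.~Friedlander and G.~Mislin, {\em Cohomology of classifying
spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv.
\textbf{59} (1984), 347--361.

\bibitem{HV} J.-C.~Hausmann and P.~Vogel, {\em The plus construction and
lifting maps from high dimensional manifolds}, Proc. Sympos. Pure Math.
\textbf{32}, Part 1, Amer. Math. Soc. (1978), 67--76.

\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \textbf{Localization of
Nilpotent Groups and Spaces}, North-Holland Math. Studies 15 (1975).

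\bibitem{JMO} S.~Jackowski, J.~McClure and B.~Oliver, {\em Homotopy
classification of self-maps of $BG$ via $G$--actions, I, II}, Ann. of Math.
\textbf{135} (1992), 183--226, 227--270.

\bibitem{JW} J.~D.~S.~Jones and B.~W.~Westbury, {\em Algebraic $K$--theory,
homology spheres, and the $\eta$--invariant}, Topology \textbf{34} (1995),
929--957.

\bibitem{KT} D.~M.~Kan and W.~P.~Thurston, {\em Every connected space has the
homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem{KTT} D.~Kishimoto, M.~Takeda and M.~Tsutaya, {\em The space of
commuting elements in a Lie group and maps between classifying spaces},
arXiv:2302.01017.

\bibitem{Mather} J.~N.~Mather, {\em The vanishing of the homology of certain
groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem{Maunder} C.~R.~F.~Maunder, {\em A short proof of a theorem of Kan and
Thurston}, Bull. London Math. Soc. \textbf{13} (1981), 325--327.

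\bibitem{Milnor} J.~Milnor, {\em On the homology of Lie groups made discrete},
Comment. Math. Helv. \textbf{58} (1983), 72--85.

\bibitem{Segal} G.~Segal, {\em Classifying spaces related to foliations},
Topology \textbf{17} (1978), 367--382.

\bibitem{Thurston} W.~P.~Thurston, {\em Foliations and groups of
diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem{Vogel} P.~Vogel, {\em Un th\'eor\`eme de Hurewicz homologique},
Comment. Math. Helv. \textbf{52} (1977), 393--413.

\bibitem{Wagoner} J.~B.~Wagoner, {\em Delooping classifying spaces in algebraic
$K$--theory}, Topology \textbf{11} (1972), 349--370.

\bibitem{Zeeman} E.~C.~Zeeman, {\em A proof of the comparison theorem for
spectral sequences}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 57--62.

\end{thebibliography}

\end{document}
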